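\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Wzero}{\mathcal{W}_0}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\step}[2]{#1^{\Join #2}}
\newcommand{\wto}{\overset{\mathrm{w}^*}{\longrightarrow}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Graph norms and the step properties via a tangent inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dole\v{z}al, Greb\'ik, Hladk\'y, Rocha and Rozho\v{n} [J. Combin. Theory
Ser.~A 189 (2022), 105615] showed that the connected step Sidorenko graphs
are precisely the connected weakly norming graphs, and that the density of a
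norming graph is a cut distance identifying parameter, so that norming graphs
are step forcing. We give short, self-contained proofs of both theorems. The
main tool is the observation that a convex polynomial rises above its tangent
by at least a constant multiple of its leading coefficient. This replaces the
probabilistic construction and all the results on graph norms that the
original argument relies on. It also yields an explicit form of the second
theorem, with the optimal exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Graphons are the limit objects of dense graph sequences; the standard
reference is~\cite{Lovasz}. This paper is about the behaviour of homomorphism
densities when a graphon is averaged or, more generally, replaced by a weak*
limit of its rearrangements. We begin with the notions needed to describe the
results.

Fix a standard Borel space $\Omega$ carrying an atomless probability measure
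$\nu$. A \emph{kernel} is a bounded symmetric measurable function
$\Omega^2\to\mathbb R$, considered up to null sets, and a \emph{graphon} is a
kernel with values in $[0,1]$. The two classes are denoted by $\W$ and
$\Wzero$. Each measure preserving bijection $\varphi$ of $\Omega$ turns a
kernel $W$ into a \emph{version} $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$.
The \emph{cut norm} and the \emph{cut distance} are
\[
 \|W\|_\square=\sup_{S,T\subset\Omega}\Big|\int_{S\times T}W\Big|,
 \qquad
 \delta_\square(U,V)=\inf_\varphi\|U-V^\varphi\|_\square .
\]

Dole\v{z}al and Hladk\'y~\cite{DH} discovered that cut distance limits can be
singled out among weak* limits by optimizing a numerical parameter.
Dole\v{z}al, Greb\'ik, Hladk\'y, Rocha and Rozho\v{n}~\cite{Weak} explained
this by means of the \emph{structuredness order} $\preceq$, in which
$V\preceq U$ holds when $V$ is a weak* limit of versions of $U$.
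In~\cite{Source} they called a parameter \emph{cut distance compatible} if it
is monotone in this order, and \emph{cut distance identifying} if it is
strictly monotone. For the density $t(H,\cdot)$ of a graph $H$, these notions
are close to the \emph{step Sidorenko} and \emph{step forcing} properties,
which go back to Kr\'al', Martins, Pach and Wrochna~\cite{KMPW}. The two main
theorems of~\cite{Source} tie all four properties to the graph norms studied
by Hatami~\cite{Hatami}. We reprove both in full.

\subsubsection*{Norming graphs}
The harder of the two theorems says that $t(H,\cdot)$ is cut distance
identifying whenever $H$ is norming (Theorem~\ref{thm:norming}). The proof
in~\cite{Source} approximates $V\prec U$ in $L^1$ by an average of random
versions of $U$, and uses concentration inequalities to show that many pairs
of these versions are far apart. It then invokes Hatami's estimate of the
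moduli of convexity of graph norms~\cite{Hatami}, a cut norm bound of Conlon
and Lee~\cite{ConlonLee}, and the description of disconnected norming graphs
by Garbe, Hladk\'y and Lee~\cite{GHL}.

We need none of these ingredients. Rather than averaging many versions of $U$,
we compare a single version with the tangent to $t(H,\cdot)$ at $V$. The
tangent is affine, so it respects weak* limits. The excess over the tangent is
bounded below by a fact about polynomials in one variable
(Lemma~\ref{lem:tangent}).

This approach has several antecedents. Deducing weak lower semicontinuity from
a tangent is a standard device of convex analysis, and our treatment of the
equality case follows the pattern of the Radon--Riesz theorem. Gonzalo,
Jaramillo and Y\'a\~nez~\cite[Section~5]{GJY} proved that a norm whose $m$-th
power is a polynomial is uniformly convex, by restricting it to lines and
working in the finite-dimensional space of polynomials of degree at most $m$.
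Lemma~\ref{lem:tangent} is a one-sided variant of their observation. Lee and
Sch\"ulke~\cite{LS} characterized weakly norming and norming graphs by
convexity and strict convexity of $t(H,\cdot)$, obtaining strictness from an
inequality of Hatami.

\subsubsection*{Weakly norming graphs}
The other theorem says that a connected graph is weakly norming exactly when
it is step Sidorenko, and exactly when its density is cut distance compatible
(Theorem~\ref{thm:weak}). That weakly norming graphs are step Sidorenko was
already known~\cite[Proposition~14.13]{Lovasz}; here it comes from the same
tangent. For the converse we keep the two ideas used in~\cite{Source}, namely
a block-diagonal graphon and the tensor power trick, the latter as
in~\cite{Hatami}. The gain in this part is one of economy. We merge the two
ideas into a single kernel and apply the step Sidorenko inequality to it
directly. This bypasses the structuredness order, an approximate triangle
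inequality and its iteration.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a finite simple graph with vertex set $[n]$, edge set $E$,
and $m=|E|\ge1$. All sets and functions are measurable. Apart from elementary
calculus and measure theory, the proofs of the two theorems use three textbook
facts:
\begin{itemize}
\item closed balls of $L^\infty(\Omega^2)=L^1(\Omega^2)^*$ are compact and
metrizable in the weak* topology, and hence so is $\Wzero$;
\item any two standard Borel spaces with atomless probability measures are
isomorphic;
\item a Bernoulli shift $\sigma$ is mixing, that is,
$f\circ\sigma^k\wto\int f$ for each bounded function $f$.
\end{itemize}

\subsection{Homomorphism densities and the stepping operator}
For a family $w=(W_e)_{e\in E}$ of kernels, put
\[
 t(H,w)=\int_{\Omega^n}\prod_{uv\in E}W_{uv}(x_u,x_v).
\]
If all $W_e$ equal $W$, this is the \emph{homomorphism density} $t(H,W)$. It
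does not change when $W$ is replaced by a version. Changing one edge at a time
shows that $t(H,w)$ is $L^1$-continuous on uniformly bounded families.

Let $\Part$ be a finite partition of $\Omega$. A \emph{$\Part$-step function}
is a function that is constant on each $P\times Q$ with $P,Q\in\Part$. The
\emph{stepping} $\step{W}{\Part}$ is the $\Part$-step function that has the
same integral as $W$ over each such rectangle. The graph $H$ is \emph{step
Sidorenko} if
\begin{equation}\label{eq:stepSid}
 t(H,\step{W}{\Part})\le t(H,W)
\end{equation}
for all graphons $W$ and all finite partitions $\Part$. It is \emph{step
forcing} if the inequality is moreover strict whenever
$\step{W}{\Part}\ne W$.

\subsection{Norms defined by graphs}
The graph $H$ is \emph{norming} if $\|W\|_H=|t(H,W)|^{1/m}$ is a norm on $\W$,
and \emph{weakly norming} if $\|W\|_{r(H)}=t(H,|W|)^{1/m}$ is a seminorm on
$\W$. It is \emph{weakly H\"older} if every family $w=(W_e)_{e\in E}$ of
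nonnegative kernels satisfies
\begin{equation}\label{eq:holder}
 t(H,w)\le\prod_{e\in E}t(H,W_e)^{1/m}.
\end{equation}

\subsection{Envelopes and the structuredness order}
The \emph{envelope} $\langle W\rangle$ of a graphon $W$ consists of all weak*
limits of sequences of versions of $W$. By metrizability, it is the weak*
closure of the set of versions. We write $V\preceq U$ for
$\langle V\rangle\subset\langle U\rangle$, and $V\prec U$ if this inclusion is
proper. The density $t(H,\cdot)$ is \emph{cut distance compatible} if
$V\preceq U$ implies $t(H,V)\le t(H,U)$, and \emph{cut distance identifying}
if $V\prec U$ implies $t(H,V)<t(H,U)$.

The following two basic properties come from~\cite{Weak}. We include their
proofs.

\begin{lem}\label{lem:order}
Let $U,V,W$ be graphons and let $\Part$ be a finite partition of $\Omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:member} $V\preceq U$ if and only if $V\in\langle U\rangle$.
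\item\label{it:step} $\step{W}{\Part}\preceq W$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:member} One direction holds because $V\in\langle V\rangle$. For the
other, each map $X\mapsto X^\varphi$ is weak* continuous and permutes the
versions of $U$, so it preserves $\langle U\rangle$. Thus if the closed set
$\langle U\rangle$ contains $V$, it contains all versions of $V$ and their
limits.

\ref{it:step} Identify each non-null part, after normalizing its measure, with
$\{0,1\}^{\mathbb Z}$ under the uniform product measure. Let $\varphi$ be the
shift on each such part and the identity elsewhere. On a product of two
non-null parts, $\varphi\times\varphi$ is again a Bernoulli shift. Mixing
gives $W^{\varphi^k}\wto\step{W}{\Part}$, and \ref{it:member} applies.
\end{proof}

\subsection{The tangent inequality}\label{sec:tangent}
For kernels $V$ and $D$, expanding the product over the edges gives a
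polynomial in $s$,
\begin{equation}\label{eq:expand}
 t(H,V+sD)=t(H,V)+s\int_{\Omega^2}G_V D+\dots+s^m\,t(H,D),
\end{equation}
where for $m=1$ the linear term is the last one. Here
\[
 G_V(x,y)=\sum_{\substack{ab\in E\\ a<b}}\ \int_{\Omega^{n-2}}
 \prod_{uv\in E\setminus\{ab\}}V(x_u,x_v)\qquad(x_a=x,\ x_b=y),
\]
and the integral runs over the variables other than $x_a,x_b$. The function
$G_V$ is bounded and does not depend on $D$. If $V$ is a $\Part$-step
function, then so is $G_V$.

\begin{lem}\label{lem:tangent}
Suppose that $t(H,\cdot)$ is convex on the segment joining two kernels $U$
and $V$. Then
\[
 \Delta:=t(H,U)-t(H,V)-\int_{\Omega^2}G_V\,(U-V)\ \ge\ 0 .
\]
If $m\ge2$, then $\Delta\ge c_m\,|t(H,U-V)|$, where $c_m>0$ depends only
on~$m$.
\end{lem}

\begin{proof}
Put $D=U-V$ and $q(s)=t(H,V+sD)-t(H,V)-s\int G_VD$. The polynomial $q$ is
convex on $[0,1]$ and $q(0)=q'(0)=0$. Hence it is nonnegative and
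nondecreasing there, and
\[
 \Delta=q(1)=\max_{0\le s\le1}|q(s)| .
\]
If $m\ge 2$, the coefficient of $s^m$ in $q$ is $t(H,D)$
by~\eqref{eq:expand}. Polynomials of degree at most $m$ form a
finite-dimensional space, so taking this coefficient is a bounded functional
with respect to the maximum norm on $[0,1]$.
\end{proof}

\section{Cut distance compatible and identifying densities}\label{sec:main}

We can now state the two theorems of~\cite[Section~3.6]{Source}. Their proofs
occupy Sections~\ref{sec:proofweak} and~\ref{sec:proofnorming}, which are
independent of each other.

\begin{thm}\label{thm:weak}
For a connected graph $H$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} $H$ is weakly norming.
\item\label{ii} $t(H,\cdot)$ is cut distance compatible.
\item\label{iii} $H$ is step Sidorenko.
\item\label{iv} $H$ is weakly H\"older.
\end{enumerate}
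Connectedness is needed only for \ref{iii}$\Rightarrow$\ref{iv}.
\end{thm}

\begin{thm}\label{thm:norming}
Let $H$ be a norming graph, connected or not. Then $t(H,\cdot)$ is cut
distance identifying, and $H$ is step forcing.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:weak}}\label{sec:proofweak}

\ref{i}$\Rightarrow$\ref{ii}. On $\Wzero$, the function
$t(H,\cdot)=\|\cdot\|_{r(H)}^m$ is convex. If $U^{\varphi_k}\wto V$, then
Lemma~\ref{lem:tangent} gives
\[
 t(H,U)-t(H,V)=t(H,U^{\varphi_k})-t(H,V)
 \ge\int G_V\,(U^{\varphi_k}-V)\longrightarrow0 .
\]

\ref{ii}$\Rightarrow$\ref{iii}. This is immediate from
Lemma~\ref{lem:order}\ref{it:step}.

\ref{iii}$\Rightarrow$\ref{iv}. By scaling and isomorphism,
\eqref{eq:stepSid} holds for nonnegative kernels on every standard atomless
probability space. We first show that nonnegative kernels $w=(W_e)_{e\in E}$
satisfy
\begin{equation}\label{eq:max}
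 t(H,w)\le\max_{e\in E}t(H,W_e).
\end{equation}
By $L^1$-approximation we may take all $W_e$ to be $\Part$-step functions for
one partition $\Part$. Fix $r\in\mathbb N$, and write
$W_e^{\otimes r}(x,y)=\prod_{i=1}^rW_e(x_i,y_i)$ for $x,y\in\Omega^r$. Give
$E$ the uniform measure, and define a kernel on the space $\Omega^r\times E$
by
\[
 Z\big((x,e),(y,f)\big)=\one_{e=f}\;W_e^{\otimes r}(x,y).
\]
Let $\mathcal Q$ be the partition into the sets
$P_1\times\dots\times P_r\times E$ with $P_i\in\Part$. Stepping by
$\mathcal Q$ averages only over the $E$-coordinates, so
$\step{Z}{\mathcal Q}=m^{-2}\sum_{e}W_e^{\otimes r}$. Therefore
\[
 m^{-2m}\,t(H,w)^r\ \le\ t(H,\step{Z}{\mathcal Q})\ \le\ t(H,Z)
 \ =\ m^{-n}\sum_{e\in E}t(H,W_e)^r .
\]
For the first inequality, keep only the summand $W_e^{\otimes r}$ on each edge
$e$ and apply Fubini's theorem. The second is~\eqref{eq:stepSid}. The equality
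holds because $H$ is connected, so that the integrand vanishes unless all $n$
vertices have the same $E$-coordinate. Taking $r$-th roots and letting
$r\to\infty$ gives~\eqref{eq:max}.

Now choose any numbers $\lambda_e>t(H,W_e)^{1/m}$. Applied to the kernels
$W_e/\lambda_e$, inequality~\eqref{eq:max} yields
$t(H,w)\le\prod_e\lambda_e$. Letting each $\lambda_e$ decrease to
$t(H,W_e)^{1/m}$ proves~\eqref{eq:holder}.

\ref{iv}$\Rightarrow$\ref{i}. This is the usual passage from H\"older's
inequality to Minkowski's, as in~\cite{Hatami}. Expand $t(H,|U|+|V|)$ into
$2^m$ terms and apply~\eqref{eq:holder} to each of them. We get
\[
 \|U+V\|_{r(H)}^m\le t(H,|U|+|V|)\le\big(\|U\|_{r(H)}+\|V\|_{r(H)}\big)^m .
\]
Homogeneity is clear. The seminorm is even a norm, since~\eqref{eq:holder}
with $|W|$ on one edge and $1$ on the others reads
$\|W\|_1\le\|W\|_{r(H)}$.\qed

\subsection{Proof of Theorem~\ref{thm:norming}}\label{sec:proofnorming}

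The set $\W\setminus\{0\}$ is connected by polygonal paths. The function
$t(H,\cdot)$ is continuous along these paths, has no zero on this set, and
equals $1$ at the constant kernel $1$. Hence $t(H,W)>0$ for $W\neq0$, and
$t(H,\cdot)=\|\cdot\|_H^m$ is convex on $\W$. Also $m\ge2$, since for $m=1$
the density $t(H,W)=\int W$ vanishes on some nonzero kernel. So
Lemma~\ref{lem:tangent} applies in full to any two kernels.

\emph{Step forcing.} Let $V=\step{W}{\Part}\ne W$. As $G_V$ is a
$\Part$-step function, $\int G_V(W-V)=0$. Lemma~\ref{lem:tangent} gives
$t(H,W)-t(H,V)\ge c_m\,t(H,W-V)>0$.

\emph{Cut distance identifying.} Whenever kernels satisfy $W_k\wto W$, we have
$\int G_W(W_k-W)\to0$, and so Lemma~\ref{lem:tangent} gives
\begin{equation}\label{eq:lsc}
 t(H,W_k)\ \ge\ t(H,W)+c_m\,t(H,W_k-W)-o(1).
\end{equation}
Suppose that $V\preceq U$ and $t(H,U)\le t(H,V)$. We have to show that
$U\preceq V$. Take versions $U^{\varphi_k}\wto V$ and put
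$V_k=V^{\varphi_k^{-1}}$. Then $U-V_k$ is a version of $U^{\varphi_k}-V$, and
\eqref{eq:lsc} shows that
\begin{equation}\label{eq:gap}
 c_m\,t(H,U-V_k)=c_m\,t(H,U^{\varphi_k}-V)\le t(H,U)-t(H,V)+o(1).
\end{equation}
Thus $t(H,U-V_k)\to0$. By compactness, we may pass to a subsequence with
$V_k\wto Y\in\langle V\rangle$. A second use of~\eqref{eq:lsc}, now for
$U-V_k\wto U-Y$, gives $t(H,U-Y)\le0$. Hence $U=Y\in\langle V\rangle$, and
$U\preceq V$ by Lemma~\ref{lem:order}\ref{it:member}.\qed

\subsection{Discussion: an explicit gap}

Both theorems are now proved, and we turn to a by-product. A compactness
argument in~\cite[Section~3.1.2]{Source} shows that the gap in
Theorem~\ref{thm:norming} is bounded below by some positive function of
$\delta_\square(U,V)$. Our proof supplies such a function.

\begin{prop}\label{prop:gap}
If $H$ is a norming graph with $m$ edges and $V\preceq U$ are graphons, then
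\[
 t(H,U)-t(H,V)\ \ge\ 4\cdot 8^{-m}\,\delta_\square(U,V)^m .
\]
\end{prop}

The exponent cannot be lowered, as one sees by multiplying $U$ and $V$ by a
small constant.

\begin{proof}
By Chebyshev's theorem, a monic polynomial of degree $m$ has maximum norm at
least $2^{1-2m}$ on $[0,1]$. In the proof of Lemma~\ref{lem:tangent} we have
$|q-\Delta/2|\le\Delta/2$ on $[0,1]$, so we may take $c_m=4^{1-m}$. The
derivation of~\eqref{eq:gap} used only that $V\preceq U$, and
$\|U-V_k\|_\square\ge\delta_\square(U,V)$ for each $k$. It therefore remains
to show that
\begin{equation}\label{eq:cut}
 \|D\|_\square\le2\|D\|_H\qquad\text{for every kernel }D.
\end{equation}
A bound of this kind appears in~\cite[Section~5.2]{ConlonLee}; here is a
direct argument.

Delete the isolated vertices of $H$. If $f\colon\Omega\to\{-1,1\}$ has mean
zero, then $0\neq t(H,f\otimes f)=\prod_v\int f^{\deg v}$. So all degrees are
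even, as observed in~\cite{Hatami}. In particular they are at least $2$, and
$n\le m$. For a set $S$ of measure $a>0$, the kernel $X=\one_{S\times S}$ thus
has $\|X\|_H=a^{n/m}$ and $G_X=m\,a^{n-2}X$. For $s\ge0$, the triangle
inequality gives $t(H,X\pm sD)\le(a^{n/m}+s\|D\|_H)^m$, with equality at
$s=0$. Comparing derivatives at $s=0$, we obtain
\[
 \Big|\int_{S\times S}D\Big|\le a^{2-n/m}\|D\|_H\le\|D\|_H .
\]
Now~\eqref{eq:cut} follows from the symmetry of $D$ and the identity
\[
 \one_{S\times T}+\one_{T\times S}
 =\one_{(S\cup T)^2}+\one_{(S\cap T)^2}
  -\one_{(S\setminus T)^2}-\one_{(T\setminus S)^2}.\qedhere
\]
\end{proof}

\section{Conclusion and possible further directions}

The proof of Theorem~\ref{thm:norming} uses very little about graphs. Its
input is that $t(H,\cdot)$ is a convex polynomial, positive away from zero and
invariant under taking versions, whose derivative is given by a bounded
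function. One may ask whether positivity can be relaxed, so as to cover the
weakly norming graphs that contain a cycle. Garbe, Hladk\'y and Lee~\cite{GHL}
showed that the norm $\|\cdot\|_{r(H)}$ is not uniformly convex, which
obstructs the original proof. Lemma~\ref{lem:tangent} does apply to these
graphs. However, the leading coefficient $t(H,U-V)$ may vanish although
$U\ne V$, so an extension along these lines would have to exploit the lower
coefficients in~\eqref{eq:expand}. We do not settle this question here.

\end{document}
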